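\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\rmi}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}

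\title{A short proof of $O(2)$ Hopf bifurcation\\ for viscous shocks in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pogan, Yao and Zumbrun on transverse $O(2)$ Hopf bifurcation of viscous shocks for quasilinear hyperbolic--parabolic systems. In place of the time-$T$ map, we reduce the equations directly on time-periodic functions. The obstacles to doing so are (i) lack of compactness in the hyperbolic variables, and (ii) loss of a derivative when the period varies. We remove the first by reading genuine coupling as ellipticity in space-time, and the second by counting the parameters among the independent variables. No Green function bounds, semigroup estimates or Evans functions are needed. The reduced equations have exact $O(2)\times S^1$ symmetry, and their solutions are classified by subtracting one equation from the other.
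\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the main theorem of Pogan, Yao and Zumbrun \cite{PYZ}. It describes all small time-periodic perturbations of a planar viscous shock in a channel, with period near the linear one, when a conjugate pair of double transverse eigenvalues crosses the imaginary axis. The viscosity is only partially parabolic, and the linearized operator has no spectral gap.

The proof in \cite{PYZ}, the only one we know, applies to the time-$T$ map the reduction method of Texier and Zumbrun \cite{TZ1,TZ2}. It requires a right inverse of $\mathrm{Id}-e^{TL}$. For planar modes this is imported from \cite{TZ2}, and rests on the pointwise Green function bounds of \cite{MZ}. For transverse modes it comes from the high-frequency resolvent bounds of \cite{Z} and the Gearhart--Pr\"uss theorem. One must also differentiate the nonlinear time-$T$ map, and then solve a reduced system in which time translation is only an approximate symmetry.

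We use instead the classical reduction on periodic functions \cite{CR,GSS}. For strictly parabolic viscous shocks, time-periodic function spaces were used by Sandstede and Scheel \cite{SS}, by way of spatial dynamics. Closest to our method are the direct Fredholm argument in weighted spaces of Goh and Scheel \cite{GS} for Cahn--Hilliard fronts, and the separation of mean and oscillatory parts used by Galdi \cite{Ga} for exterior flows. These are all parabolic problems; the lack of a corresponding framework for partially parabolic shocks is pointed out in \cite{PYZ}. Three observations supply one.

First, the mean of the equations over $x_2$ and $t$ can be integrated once in $x_1$. What remains is the linearized profile ODE, which is solvable by transversality. This disposes of the essential spectrum at the origin.

Second, the other modes obey a single $L^2$ estimate with compact remainder. An energy identity, with a weight of Goodman's type \cite{Go} as in \cite{Z}, controls the gradient of the parabolic variables. Given that gradient, the genuine coupling condition of \cite{SK} makes the first-order part of the system overdetermined elliptic in $(t,x)$, and Plancherel's theorem controls the rest.

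Third, a derivative with respect to the period costs a derivative in time, a difficulty familiar from hyperbolic Hopf problems \cite{KR}. This costs nothing in a norm that counts derivatives in parameters, time and space together. One contraction in such a norm gives both existence and smoothness. Here we rely, as do \cite{TZ2,PYZ}, on the linearity of the hyperbolic fluxes.

Beyond elementary functional analysis, we quote only the stable manifold theorem and exponential dichotomies for ODE \cite{Co}, and perturbation theory for an isolated simple eigenvalue \cite{Ka}.

\medskip
{\bf Notation}: $\T=\R/2\pi\Z$, and $\nabla=(\partial_1,\partial_2)$ is the spatial gradient. Symbols are written $A(\xi)=\sum\xi_jA^j$, $B(\xi)=\sum\xi_j\xi_kB^{jk}$, and so on. We write $H^s_\eta$ for the Sobolev space with weight $e^{\eta|x_1|}$, and $\langle v\rangle(x_1)$ for the mean of $v$ over $x_2$ and one period in time.

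\subsection{Equations and assumptions}
Let $\bar u^\eps(x_1)$, with limits $u^\eps_\pm$ at $\pm\infty$, be a family of standing shocks of
\begin{equation}\label{sys}
u_t=\cF(\eps;u):=\sum_{j,k}\partial_j\big(B^{jk}(\eps;u)\partial_ku\big)-\sum_j\partial_jF^j(\eps;u),
\qquad x\in\R\times\T,\quad u\in\R^n.
\end{equation}
Set $A^j=d_uF^j$; a subscript $\pm$ denotes evaluation at $u_\pm^\eps$. The profiles solve
\begin{equation}\label{ode}
B^{11}(\eps;u)u'=F^1(\eps;u)-F^1(\eps;u_-^\eps).
\end{equation}
As in \cite{PYZ}, we allow a constant-coefficient constraint $\cM u:=\sum M_j\partial_ju=0$ preserved by the flow. We also suppose that there are augmented variables $w=W(\eps;u)\in\R^N$, with $J:=d_uW$ injective, in which constrained solutions satisfy
\begin{equation}\label{aug}
\bA^0w_t=\mathcal G(w):=\sum_{j,k}\partial_j(\bB^{jk}\partial_kw)-\sum_j\bA^j\partial_jw+(0,\tilde g),
\qquad \tilde g=O(|\nabla w|^2).
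\end{equation}
The matrices depend on $(\eps,w)$, and $\tilde g$ on $(\eps,w,\nabla w)$. Thus, for smooth $u$,
\begin{equation}\label{ident}
\cM u=0\quad\Longrightarrow\quad \cM\cF(u)=0\quad\text{and}\quad \bA^0J\cF(u)=\mathcal G(W(u)).
\end{equation}
If there is a constraint, then solutions, function spaces and spectra refer to functions satisfying it, and \eqref{ode} is posed on $u_-^\eps+\ker M_1$.

Split $u=(u_1,u_2)$ and $w=(w_1,w_2)$ into hyperbolic and parabolic parts, and matrices accordingly. We keep the labels of \cite{PYZ}, but list only the parts of the hypotheses that we use.
\begin{enumerate}
\item[(A1)] $B^{jk}=\operatorname{diag}(0,b^{jk})$, $\bB^{jk}=\operatorname{diag}(0,\tilde b^{jk})$, and the first block of $F^j$ is linear in $u$.
\item[(A2)] $A^1_{11}$ is invertible, and so is $b(\xi)$ for $\xi\ne0$.
\item[(A3)] $\bA^0$ is block-diagonal, symmetric and positive definite; $\bA^j_{11}$ and $\bA^j_\pm$ are symmetric; $\bA^1_{11}$ is definite; and $y\cdot\tilde b(\xi)y\ge\theta|\xi|^2|y|^2$ for real $\xi,y$, with $\theta>0$.
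\item[(H0)] The functions above, including $u_\pm^\eps$ and $\bar u^\eps(0)$, are $C^\nu$ in all arguments, with $\nu\ge5$.
\item[(H2)] $A^1_\pm$ are invertible.
\item[(H3)] For $\xi\neq0$, $\ker\bB_\pm(\xi)$ contains no eigenvector of $(\bA^0_\pm)^{-1}\bA_\pm(\xi)$.
\item[(H4)] The unstable manifold of $u^\eps_-$ and the stable manifold of $u^\eps_+$ in \eqref{ode} meet transversally along $\bar u^\eps$, in an $\ell$-dimensional manifold of profiles.
\item[(B1)] A reflection $(Su)(x_1,x_2)=Ru(x_1,-x_2)$, $R^2=\mathrm{Id}$, preserves the equations and the constraint, and fixes these profiles.
\end{enumerate}

Let $L_k(\eps)$ be the linearization of $\cF$ at $\bar u^\eps$, acting on functions $e^{\rmi kx_2}v(x_1)$. It is a closed operator in $L^2(\R)$, with domain $\{v_1\in H^1,\ v_2\in H^2\}$. Of the spectral hypotheses of \cite[\S\S1.3, 3]{PYZ}, we need the following.
\begin{enumerate}
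\item[(D1)] Every nonzero imaginary point of the spectrum of any $L_k(0)$ is an isolated eigenvalue of finite multiplicity.
\item[(D2)] For some $k_*\ne0$, each of $L_{\pm k_*}(\eps)$ has an algebraically simple eigenvalue $\lambda(\eps)=\gamma(\eps)+\rmi\omega(\eps)$, with $\gamma(0)=0$, $\gamma'(0)\ne0$ and $\omega_0:=\omega(0)>0$.
\item[(D3)] If $(m,k)\in\Z^2$ is neither $(0,0)$ nor one of the four \emph{critical} pairs $(\pm1,\pm k_*)$, then $\rmi m\omega_0$ is not an eigenvalue of $L_k(0)$.
\end{enumerate}

\begin{remark}
We state dissipativity in (A3) and genuine coupling in (H3) in their standard forms, those of \cite{Z}, from which \cite{PYZ} takes its resolvent bounds. As printed in \cite{PYZ}, the first has an extra factor $\bA^0_{22}$ and the second omits $\bA^0$; we read these as misprints. That $S$ fixes the profiles is taken for granted in \cite[Remark 1.3]{PYZ}. Without it the perturbation equations are not $O(2)$ symmetric.
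\end{remark}

\subsection{$O(2)$ Hopf bifurcation}
The model for the reduced equations is the cubic system
\begin{equation}\label{cubic}
\big(\varkappa\eps+2\pi\rmi\mu+\Lambda|a_j|^2+\Gamma|a_{3-j}|^2\big)a_j=0,\qquad j=1,2,
\end{equation}
for $a\in\C^2$ and $\mu\in\R$, where $\varkappa\neq0$ is real. Suppose that
\begin{equation}\label{gen}
\Lambda\ne\Gamma,\qquad \Re\Lambda\ne0,\qquad \Re(\Lambda+\Gamma)\ne0.
\end{equation}
Then, up to the phases of $a_1$ and $a_2$, there are four families of solutions:
\begin{equation}\label{four}
(0,0),\quad(a_*,0),\quad(0,a_*),\quad(a_\natural,a_\natural);\qquad
a_*^2=-\frac{\varkappa\eps}{\Re\Lambda},\quad a_\natural^2=-\frac{\varkappa\eps}{\Re(\Lambda+\Gamma)}.
\end{equation}
They are the trivial solution, two traveling waves and a standing wave. Each nontrivial one is present when the corresponding square is positive.

\subsection{Statement of the main result}
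The profiles in (H4) form a family $\bar u^{\eps,\bb}$, $\bb\in\R^\ell$, with $\bar u^{\eps,0}=\bar u^\eps$; see \S\ref{s:prof}. To label solutions, fix any functional
\[
\cB v=\int_\R H(x_1)\langle v\rangle(x_1)\,dx_1,\qquad H\in W^{1,\infty}(\R;\R^{\ell\times n}),\quad HR=H,
\]
that is injective on the span $Z$ of the columns of $\partial_\bb\bar u^{0,0}$. One choice is $H=(\partial_\bb\bar u^{0,0})^T(\mathrm{Id}+R)$. Reparametrize so that $\cB(\bar u^{\eps,\bb}-\bar u^\eps)=\bb$. The \emph{label} of a periodic solution $\hat u$ is $\bb=\cB(\hat u-\bar u^\eps)$.

Linearizing at $\bar u^{\eps,\bb}$ gives operators $L_k(\eps,\bb)$. The eigenvalue in (D2) continues as an eigenvalue $\lambda=\gamma+\rmi\omega$ of $L_{k_*}(\eps,\bb)$. Normalize its eigenfunction $\varphi=\varphi^{\eps,\bb}$ by $\int\psi\cdot\varphi\,dx_1=1$, for a fixed $\psi\in C_c^\infty$. Define $\eps_*(\bb)$ by $\gamma(\eps_*(\bb),\bb)=0$, and set
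\[
\he=\eps-\eps_*(\bb),\qquad T=(1+\mu)\frac{2\pi}{\omega(\eps,\bb)},\qquad p=(\eps,\mu,\bb).
\]
Note that $\he=\eps$ if $\bb=0$. The same holds for all $\bb$ in the Lax case $\ell=1$, where the profiles are translates of one another. Let $\Pi^{\eps,\bb}$ be the total eigenprojection for $\lambda,\bar\lambda$ in the modes $\pm k_*$. The \emph{amplitude} $a\in\C^2$ of $\hat u$ is defined by
\begin{equation}\label{amp}
\Pi^{\eps,\bb}(\hat u-\bar u^{\eps,\bb})|_{t=0}=2\Re\big(a_1e^{\rmi k_*x_2}\varphi+a_2e^{-\rmi k_*x_2}R\varphi\big).
\end{equation}

\begin{theorem}\label{main}
Assume the hypotheses above, and fix $\eta>0$ small.

(i) On a neighborhood $\mathcal U$ of $(a,p)=0$ there is a $C^{\nu-2}$ map $\cR=(\cR_1,\cR_2)$ of the form
\begin{equation}\label{red}
\cR_j=\big(\varkappa(p)\he+2\pi\rmi\mu+\Lambda(\bb)|a_j|^2+\Gamma(\bb)|a_{3-j}|^2\big)a_j+O\big(|a|^3(|a|+|\he|+|\mu|)\big),
\end{equation}
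with $\varkappa$ real and $\varkappa(0)=2\pi\gamma'(0)/\omega_0$, that has the following properties. Each zero of $\cR$ determines a $T$-periodic solution $\hat u$ of \eqref{sys}, with label $\bb$ and amplitude $a$, such that
\begin{equation}\label{size}
|a|/C\le\|\hat u(t)-\bar u^{\eps,\bb}\|_{H^4_\eta}\le C|a|\qquad\text{for all }t.
\end{equation}
Conversely, every $T$-periodic solution for which $|\eps|$, $|T-2\pi/\omega_0|$ and $\sup_t\|\hat u(t)-\bar u^\eps\|_{H^4_\eta}$ are small enough arises from exactly one zero.

(ii) Suppose that $\Lambda(0),\Gamma(0)$ satisfy \eqref{gen}, and that $\mathcal U$ is small. For small $(\eps,\bb)$, and up to translation in $t$ and $x_2$, these solutions form exactly four families: the profiles $\bar u^{\eps,\bb}$, two families of traveling waves, and one of standing waves. Each nontrivial family has one member if $\varkappa(0)\he\Re\Theta(0)<0$ and none otherwise, where $\Theta=\Lambda$ for traveling waves and $\Theta=\Lambda+\Gamma$ for standing waves. Its amplitude is within $O(|\he|)$ of the value \eqref{four} computed from $\he,\varkappa,\Lambda(\bb),\Gamma(\bb)$, so that
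\[
\sqrt{|\he|}/C\le\|\hat u(t)-\bar u^{\eps,\bb}\|_{H^4_\eta}\le C\sqrt{|\he|}.
\]
Along each family, $\eps$, $T$ and $\hat u-\bar u^{\eps,\bb}\in L^\infty_tH^1_\eta$ (rescaled to a fixed period) are $C^{\nu-3}$ functions of $\bb$ and a parameter $r\sim\sqrt{|\he|}$. The traveling waves are functions of $(x_1,x_2-dt)$, with $d=\mp2\pi/(k_*T)$.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{PYZ}, where the last assertion is obtained only for $\ell=1$. As in the proof given there, the four families include the trivial one. We have made explicit that a solution is compared with the profile carrying its label. This is necessary for $\bb\ne0$: a fixed translation in $x_1$ already destroys the bound $\|\hat u-\bar u^\eps\|\le C\sqrt{|\eps|}$. For the comparison of coefficients, see Remark \ref{r:coef}.
\end{remark}

\subsection{Discussion and open problems}
We use neither the constant multiplicity hypothesis (H1) of \cite{PYZ} nor the condition on the Evans function at the origin. Moreover, (H3) is needed only for vectors $J_\pm v$ with $M(\xi)v=0$. Linearity of the hyperbolic fluxes remains essential, so Eulerian gas dynamics and MHD with physical viscosity are not covered. For related steady transverse bifurcations, see \cite{Mo,BMZ}. For $O(2)$ Hopf bifurcation in conservation laws on a circle, where a center manifold is available, see \cite{Y,OST}.

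\section{Time-periodic energy estimates}

In this section we prove the one PDE estimate on which the argument rests. Put $s=\nu-1\ge4$.

\subsection{Symbols and profiles}\label{s:prof}
For $\xi\ne0$ let $V(\xi)=\ker M(\xi)\subset\C^n$. In either set of variables, let $Q(v_1,v_2)=(0,v_2)$. Part (i) of the next lemma serves only to handle the constraint and the augmented variables.

\begin{lemma}\label{l:symb}
(i) At every state $u$, the space $V(\xi)$ is invariant under $A(\xi)$, $B(\xi)$ and $Q$, and on it
\begin{equation}\label{inter}
\bA^0JA(\xi)=\bA(\xi)J,\qquad \bA^0JB(\xi)=\bB(\xi)J,\qquad JQ=QJ.
\end{equation}
(ii) For small $\eps$, all $(\xi_0,\xi)\in\R^3$ and all $v\in\C^n$,
\begin{equation}\label{ell}
(|\xi_0|+|\xi|)\,|v|\le C\big(|(\xi_0+A_\pm(\xi))v|+|M(\xi)v|+|\xi||v_2|\big).
\end{equation}
\end{lemma}

\begin{proof}
Linearize \eqref{ident} at the constant $u$ in the direction $ve^{\rmi t\xi\cdot x}$, with $v\in V(\xi)$ and $t\xi_2\in\Z$. Comparing powers of $t$ gives the assertions about $A$ and $B$. Both $B(\xi)$ and $(\bA^0)^{-1}\bB(\xi)$ have the form $\operatorname{diag}(0,\text{invertible})$. If $\chi$ is the product of the characteristic polynomials of the two invertible blocks, the polynomial $1-\chi/\chi(0)$ takes both matrices to $Q$. This gives the assertions about $Q$.

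By homogeneity and compactness, (ii) follows if the right side of \eqref{ell} vanishes, for $(\xi_0,\xi)\ne0$, only at $v=0$. This is clear if $\xi=0$. If $\xi\neq0$ and it vanishes, then \eqref{inter} shows that $w=J_\pm v$ satisfies $w_2=0$ and $(\xi_0\bA^0_\pm+\bA_\pm(\xi))w=0$. So $w=0$ by (H3), and $v=0$.
\end{proof}

By Fourier transform, a constrained element of $L^2$ or $H^{-1}$ takes values in the span of the $V(\xi)$. Thus \emph{on constrained functions, $J$ commutes with $Q$}.

By the lemma, the planar equations restrict to $u_-^\eps+\ker M_1$ with their block structure intact. By (A2), the first row of \eqref{ode} determines $u_1$ from $u_2$, and the second is then an ODE for $u_2$. The two endstates are hyperbolic rest points. Indeed, an eigenvalue $\rmi\xi_1$ would give $A^1_\pm v=\rmi\xi_1B^{11}_\pm v$ with $v_2\ne0$, and $\xi_1\ne0$ by (H2). Then $w=J_\pm v$ satisfies $\bA^1_\pm w=\rmi\xi_1\bB^{11}_\pm w$. Pairing with $w$ and taking imaginary parts gives $w_2=0$, hence $v_2=0$, a contradiction.

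The stable manifold theorem and (H4) now give the family $\bar u=\bar u^{\eps,\bb}$. The functions $\bar u-u^\eps_\pm$ and $\bar u'$ are $C^s$ in $(\eps,\bb,x_1)$. Together with their derivatives of order at most $s$, they are $O(\zeta^2)$ as $x_1\to\pm\infty$, where
\[
\zeta=e^{-\theta_0|x_1|}\qquad\text{for some }\theta_0>0.
\]
The space $Z$ consists of the decaying solutions of the linearization of \eqref{ode} at $\bar u^{0,0}$.

\subsection{The basic estimate}
Put $\sigma=2\pi/T$, $\tau=\sigma t$ and $\Omega=\R\times\T^2$. Then $\bar u+v$ is a $T$-periodic solution precisely when $v(x_1,x_2,\tau)$ solves
\begin{equation}\label{pert}
\cL_pv=N_p(v)\quad\text{on }\Omega,\qquad \cL_p:=\sigma\partial_\tau-L,\qquad N_p(v):=\cF(\bar u+v)-Lv.
\end{equation}
Here
\[
Lv=\sum_{j,k}\partial_j\big(B^{jk}(\bar u)\partial_kv\big)-\sum_j\partial_j(\bar A^jv),\qquad
\bar A^jv=A^j(\bar u)v-\big(dB^{j1}(\bar u)v\big)\bar u'.
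\]
By (A1), the first row of $L$ has constant coefficients and the first block of $N_p$ is zero. By \eqref{ident} and mollification, $L$ and $N_p$ preserve the constraint.

Let $\|\cdot\|$ be the norm of $L^2(\Omega)$ and $\|\cdot\|_{-1}$ that of $L^2_\tau H^{-1}_x$. Define spaces $X,Y$ of constrained functions by
\[
\|v\|_X^2=\|v\|^2+\|\nabla v_2\|^2,\qquad \|f\|_Y^2=\|f_1\|^2+\|f_2\|_{-1}^2.
\]
Define $X_\eta,Y_\eta$ by applying these norms to $e^{\eta|x_1|}v$ and $e^{\eta|x_1|}f$.

\begin{proposition}\label{p:energy}
Let $p$ and $\eta\ge0$ be small, let $v\in X$, and suppose that $f=\cL_pv\in Y_\eta$. Then, with $C$ independent of $p$ and $v$,
\begin{align}
\|v\|_{X_\eta}&\le C\big(\|f\|_{Y_\eta}+\|\zeta^{1/2}v_2\|\big)\qquad\text{if }\langle v\rangle=0,\label{basic}\\
\sup_\tau\|v(\tau)\|_{L^2_\eta}&\le C\big(\|f\|_{Y_\eta}+\|v\|_{X_\eta}\big).\label{sup}
\end{align}
\end{proposition}

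\begin{proof}
The coefficients depend on $x_1$ alone. By Parseval's identity, we may therefore take $v$ to be a trigonometric polynomial in $(x_2,\tau)$. The first row of the equation then gives $\partial_1v_1\in L^2$, so $v\in H^1(\Omega)$, which justifies the computations below. We use the bounded weight $\rho=\exp(\eta\min\{|x_1|,x_*\})$ and let $x_*\to\infty$ at the end. Constants do not depend on $x_*$ or $\eta$.

\emph{Step 1: energy.} Linearizing \eqref{ident} at $\bar u$, we find that $w=J(\bar u)v$ satisfies
\[
\sigma\bA^0w_\tau+\sum_j\bA_s^j\partial_jw-\sum_{j,k}\partial_j(\bB^{jk}\partial_kw)+\bD^0w+\sum_j(0,\bD^j\partial_jw)=\bA^0Jf.
\]
Here $\bA^j_s$ is the symmetric matrix that has the same first block row as $\bA^j$ and whose $22$ block is the symmetric part of $\bA^j_{22}$. By (A3), $\bA^j-\bA^j_s=O(\zeta^2)$, and we have included this difference in $\bD^j$. The other contributions to the $\bD$'s contain $\bar u'$ or $\bar u''$. Hence $\bD^0$, $\bD^j$ and $\partial_1\bD^j$ $(j=1,2)$ are $O(\zeta^2)$.

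Choose the sign for which $\pm\bA^1_{11}\ge\theta$, decreasing $\theta$ if necessary. For $K\ge1$ set
\[
\varpi=\rho\exp\Big(\mp K\int_0^{x_1}\zeta^2\Big),\qquad \kappa=\varpi'/\varpi=\mp K\zeta^2+O(\eta),\qquad y=\varpi w.
\]
Then $y$ satisfies the same equation with $\partial_1-\kappa$ in place of $\partial_1$ and $\varpi f$ in place of $f$. Pair it with $y$ in $L^2_x$, and integrate by parts in the terms containing $\bA_s^j$, $\bB^{jk}$ and $\bD^j$. This gives
\begin{equation}\label{energy}
\frac\sigma2\frac{d}{d\tau}(\bA^0y,y)+\sum_{j,k}(\tilde b^{jk}\partial_ky_2,\partial_jy_2)-(\kappa\bA^1_{11}y_1,y_1)=(\varpi\bA^0Jf,y)+\int e\,dx,
\end{equation}
where, with $C$ independent of $K$,
\begin{align*}
|e|&\le C\zeta^2|y|\big(|y|+|\nabla y_2|\big)+C|\kappa||y_2|\big(|y|+|\nabla y_2|+|\kappa||y_2|\big)\\
&\le\tfrac\theta4|\nabla y_2|^2+C\zeta^2|y_1|^2+C_K\zeta^2|y_2|^2+C\eta|y|^2.
\end{align*}
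The third term on the left of \eqref{energy}, with its sign, is at least $\int(\theta K\zeta^2-C\eta)|y_1|^2dx$. The second is at least $\int(\frac\theta2|\nabla y_2|^2-C\zeta^2|y_2|^2)\,dx$. This last bound is G\aa rding's inequality: take a finite partition of unity $\sum\chi_i(x_1)^2=1$ with $\tilde b^{jk}$ nearly constant on each support, apply Plancherel's theorem to $\chi_iy_2$, and note that the $\chi_i'$ can be taken compactly supported.

Now fix $K$ so large that the term $C\zeta^2|y_1|^2$ is absorbed, and integrate over $\tau\in\T$. Since $J$ commutes with $Q$, the source term contributes at most $C\|\rho f\|_Y\|\rho v\|_X$. For the same reason, $(0,\rho v_2)=(\rho/\varpi)(J^TJ)^{-1}J^T(0,y_2)$. Returning to $v$, we obtain
\begin{equation}\label{E1}
\|\rho\nabla v_2\|^2+\|\zeta\rho v\|^2\le C\big(\|\rho f\|_Y\|\rho v\|_X+\|\zeta\rho v_2\|^2+\eta\|\rho v\|^2\big).
\end{equation}
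Identity \eqref{energy} also bounds $(\bA^0y,y)$ in $W^{1,1}(\T)$ by $C(\|\rho f\|_Y^2+\|\rho v\|_X^2)$. This proves \eqref{sup}.

\emph{Step 2: ellipticity.} Let $\langle v\rangle=0$. Take smooth cutoffs with $\chi_++\chi_-=1$ and $\chi_\pm$ supported in $\pm x_1\ge-1$. For either sign put
\[
z=\chi_\pm\rho v,\qquad g^j=\sum_kB^{jk}\partial_kv+(A^j_\pm-\bar A^j)v.
\]
Then $\cM z=(\chi_\pm\rho)'M_1v$, and
\[
\sigma z_\tau+\sum_jA^j_\pm\partial_jz=\chi_\pm\rho f+\sum_j\partial_j(\chi_\pm\rho g^j)+(\chi_\pm\rho)'(A^1_\pm v-g^1).
\]
On the support of $\chi_\pm$ we have $|g^j|\le C(|\nabla v_2|+\zeta|v|)$ and $|(\chi_\pm\rho)'|\le C(\zeta+\eta)\rho$. The frequencies of $z$ are $(\xi_0,\xi)=(m\sigma,\xi_1,k)$ with $(m,k)\ne(0,0)$, so that $1+|\xi|\le C(|\xi_0|+|\xi|)$. Dividing \eqref{ell} by $1+|\xi|$ and using Plancherel's theorem gives
\[
\|z\|\le C\Big(\Big\|\sigma z_\tau+\sum_jA^j_\pm\partial_jz\Big\|_{-1}+\|\cM z\|+\|\nabla z_2\|\Big).
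\]
Summing over the two signs, we get
\begin{equation}\label{E2}
\|\rho v\|\le C\big(\|\rho f\|_Y+\|\rho\nabla v_2\|+\|\zeta\rho v\|+\eta\|\rho v\|\big).
\end{equation}
For small $\eta$, \eqref{E1} and \eqref{E2} give $\|\rho v\|_X\le C(\|\rho f\|_Y+\|\zeta\rho v_2\|)$. Since $\zeta\rho\le\zeta^{1/2}$ and $\|\rho f\|_Y\le C\|f\|_{Y_\eta}$, this proves \eqref{basic}.
\end{proof}

\section{Lyapunov--Schmidt reduction}

In this section we solve \eqref{pert} up to the four critical modes. From now on $\eta>0$ is fixed and small. Write $v^{m,k}(x_1)$ for the coefficient of $e^{\rmi(m\tau+kx_2)}$ in $v$. For $c\in\C^2$ set
\[
E_pc=2\Re\big(c_1e^{\rmi(\tau+k_*x_2)}\varphi+c_2e^{\rmi(\tau-k_*x_2)}R\varphi\big),\qquad
\cP v=\Big(\int\psi\cdot v^{1,k_*},\ \int\psi\cdot Rv^{1,-k_*}\Big).
\]
Thus $\cP E_p=\mathrm{Id}$, $\cB E_p=0$, and $\cL_pE_pc=E_p((\rmi\sigma-\lambda)c)$.

\subsection{The linear problem}

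\begin{proposition}\label{p:lin}
Let $p$ be small, let $f\in Y_\eta$ with $\int_\Omega f=0$, and let $\alpha\in\C^2$, $\beta\in\R^\ell$. Then
\begin{equation}\label{lin}
\cL_pv+E_pc=f,\qquad \cP v=\alpha,\qquad \cB v=\beta
\end{equation}
has a unique solution $(v,c)\in X_\eta\times\C^2$, and, uniformly in $p$,
\begin{equation}\label{linest}
\|v\|_{X_\eta}+\|v\|_{L^\infty_\tau L^2_\eta}+|c|\le C\big(\|f\|_{Y_\eta}+|\alpha|+|\beta|\big).
\end{equation}
Moreover, $\lambda$ is $C^s$, and the derivatives of $\varphi$ in $(\eps,\bb,x_1)$ of order at most $s$ are bounded in $L^2_\eta$.
\end{proposition}

\begin{proof}
The middle term on the left of \eqref{linest} is handled by \eqref{sup}. The problem decouples into its mean, which involves $\cB$ but neither $E_p$ nor $\cP$, and its mean-free part. Until Step 4 we replace $E_p$ by $E_0$.

\emph{Step 1: the mean.} The map $\partial_1$ is an isomorphism from $L^2_\eta(\R)$ onto the elements of $H^{-1}_\eta(\R)$ with zero integral. To invert it, write $f=f^0+\partial_1f^1$ with $f^0,f^1\in L^2_\eta$, and integrate $f^0$ from $\pm\infty$ on $\R_\pm$. So it suffices to show that
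\[
v\mapsto(\bar A^1v-B^{11}v',\ \cB v),\qquad L^2_\eta\times H^1_\eta\to L^2_\eta\times\R^\ell,
\]
is an isomorphism. It is norm-continuous in $p$, so take $p=0$. Eliminating $v_1$ leaves the linearized profile ODE with a source in $L^2_\eta$. Its exponential dichotomies give a solution in $H^1_\eta$ on each half-line. By transversality, we can match these at $x_1=0$ by adding decaying homogeneous solutions. The result is unique up to an element of $Z$, which is determined by $\cB v$.

\emph{Step 2: a bound for the mean-free part.} We claim that, for $p$ in a small ball,
\begin{equation}\label{apriori}
\|v\|_X+|c|\le C\big(\|\cL_pv+E_0c\|_Y+|\cP v|\big)\qquad\text{if }v\in X,\ \langle v\rangle=0.
\end{equation}
Otherwise there is a sequence with $p\to0$ along which the left side is $1$ and the bracket tends to $0$. Along it, $v_2$ is bounded in $L^2_\tau H^1_x$, and $\partial_\tau v_2$ is bounded in $L^2_\tau H^{-1}_x$ by the equation. Hence $v_2$ is bounded in $H^{1/2}(\Omega)$, and $\zeta^{1/2}v_2$ is precompact in $L^2$.

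Any weak limit $(v,c)$ satisfies $\cL_0v=-E_0c$ and $\cP v=0$. Its noncritical modes vanish by (D3). Next, $(\rmi\omega_0-L_{k_*}(0))v^{1,k_*}=-c_1\varphi$. Algebraic simplicity gives $c_1=0$ and $v^{1,k_*}\in\C\varphi$, and $\cP v=0$ then gives $v^{1,k_*}=0$. The other critical modes follow by reflection and conjugation. So $c\to0$ and $\|\zeta^{1/2}v_2\|\to0$ along the sequence. Now \eqref{basic} with $\eta=0$ gives $\|v\|_X\to0$, a contradiction.

\emph{Step 3: existence.} Fix $(m,k)\ne(0,0)$. In this mode, \eqref{lin} defines a bounded operator from $H^1(\R)$ to $L^2\times H^{-1}$, with an extra factor $\C$ on each side if the mode is critical. It is norm-continuous in $p$. It is bounded below, by \eqref{apriori} and because the first row controls $v_1'$.

At $p=0$ its range contains all $L^2$ data. For a critical mode, this is because $\pm\rmi\omega_0$ is an isolated simple eigenvalue. For any other mode, $\rmi m\omega_0$ is a limit of resolvent points of $L_k(0)$ by (D1). Since $\rmi m\omega_0-L_k(0)$ is bounded below, the resolvents at these points stay bounded, so $\rmi m\omega_0$ is itself a resolvent point.

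The range is thus closed and dense, so the operator is invertible at $p=0$. By the method of continuity, it is invertible on the whole ball of Step 2. By \eqref{apriori}, the modes sum to a solution in $X$. Estimate \eqref{basic}, applied first to $\cL_0E_0c=0$ and then to $v$, shows that both $E_0c$ and $v$ lie in $X_\eta$, and gives \eqref{linest}.

\emph{Step 4: the eigenfunction.} Consider the $C^s$ map
\[
(\varphi,\lambda;\eps,\bb)\mapsto\Big((\lambda-L_{k_*}(\eps,\bb))\varphi,\ \int\psi\cdot\varphi-1\Big)\in(L^2_\eta\times H^{-1}_\eta)\times\C,\qquad\varphi\in H^1_\eta.
\]
Its derivative in $(\varphi,\lambda)$ at $(\varphi^{0,0},\rmi\omega_0;0,0)$ is the operator just inverted in the mode $(1,k_*)$. By the implicit function theorem, $(\varphi,\lambda)$ is a $C^s$ function of $(\eps,\bb)$ with values in $H^1_\eta\times\C$. The eigenvalue equation is a first-order linear ODE for $\varphi$ and its parabolic flux in the $x_1$ direction, with coefficients having $s$ bounded derivatives. Differentiating it bounds the mixed derivatives. Finally, $E_p-E_0$ is small as a map $\C^2\to Y_\eta$, so a Neumann series restores $E_p$ in \eqref{lin}.
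\end{proof}

\subsection{Dependence on parameters}
Let $q=(\tilde\alpha,p)$, where $\tilde\alpha\in\C^2$ is an auxiliary parameter, range over a convex open set $U$ on which $p$ is small. Let $D^I$ denote derivatives in \emph{all} the variables $(q,x,\tau)$. Define Banach spaces $\cX^j,\cY^j$ by
\[
\|v\|_{\cX^j}=\max_{|I|\le j}\operatorname*{ess\,sup}_{q\in U}\big(\|D^Iv\|_{X_\eta}+\|D^Iv\|_{L^\infty_\tau L^2_\eta}\big),\qquad
\|f\|_{\cY^j}=\max_{|I|\le j}\operatorname*{ess\,sup}_{q\in U}\|D^If\|_{Y_\eta}.
\]

\begin{lemma}\label{l:reg}
For $0\le j\le s$ and data depending on $q$, the solution of \eqref{lin} satisfies
\[
\|v\|_{\cX^j}+\|c\|_{W^{j,\infty}}\le C\big(\|f\|_{\cY^j}+\|(\alpha,\beta)\|_{W^{j,\infty}}\big),
\]
with $C$ independent of $U$.
\end{lemma}

\begin{proof}
The case $j=0$ is \eqref{linest}; the solution is measurable in $q$ because, in each mode, the solution operator is continuous in $p$. Assume the result for some $j<s$, and take data with $j+1$ derivatives. Let $\Delta$ be a difference quotient in one variable, and let ${}^+$ denote the corresponding shift. Then
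\[
\cL_p\Delta v+E_p\Delta c=\Delta f-(\Delta\cL_p)v^+-(\Delta E_p)c^+ .
\]
The first and last terms on the right are bounded in $\cY^j$.

Suppose first that the variable is $x_1$, $x_2$ or $\tau$. The first row of $\Delta\cL_p$ is then zero. The second row, applied to $v^+$, is the divergence of a linear expression in $(v^+,\nabla v_2^+)$ whose coefficients have $j$ bounded derivatives. Hence
\[
\|(\Delta\cL_p)v^+\|_{\cY^j}\le C\|v\|_{\cX^j}.
\]
The same quantity bounds $\cP\Delta v$ and $\cB\Delta v$ in $W^{j,\infty}$, since $\Delta$ can be moved onto the kernels of $\cP$ and $\cB$. The induction hypothesis bounds $\Delta v$ in $\cX^j$, uniformly in the step. It therefore bounds $\nabla v$ and $v_\tau$ in $\cX^j$.

Suppose next that the variable is a component of $q$, and work on the intersection of $U$ with its shift. Now $\cP\Delta v=\Delta\alpha$ and $\cB\Delta v=\Delta\beta$. The only new terms in $(\Delta\cL_p)v^+$ are multiples of $\nabla v^+$ and $v^+_\tau$, which we have just bounded in $\cX^j$. The induction hypothesis bounds $\partial_qv$ and $\partial_qc$, which completes the step.
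\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{p:red}
For small $(\alpha,p)$, the problem
\begin{equation}\label{nonlin}
\cL_pv+E_pc=N_p(v),\qquad\cP v=\alpha,\qquad\cB v=0
\end{equation}
has a solution $(v,c)(\alpha,p)$ with the following properties.
\begin{enumerate}
\item[(a)] It is the only solution with $v\in X_\eta$ and $\|(v,\nabla v_2)\|_{L^\infty}\le\delta_1$, for a fixed $\delta_1>0$.
\item[(b)] The map $c$ is $C^{s-1,1}$, and $v$ is $C^{j-1,1}$ with values in $L^\infty_\tau H^{s-j}_\eta$ for $1\le j\le s$.
\item[(c)] $\sup_\tau\|v(\tau)\|_{H^s_\eta}\le C|\alpha|$. At $\alpha=0$, $\partial_\alpha v=E_p$ and $\partial_\alpha c=\lambda-\rmi\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\bv=(v,\nabla v_2)$. By (A1) and (H0),
\[
N_p(v)=\big(0,\operatorname{div}G(p,x_1,\bv)\big),
\]
where $G$ and $G_\bv$ vanish at $\bv=0$. For $|\bv|\le1$, the derivatives of $G_\bv$ of order at most $s$ are bounded, and are continuous in $\bv$ uniformly in all variables. For two functions $v,\tilde v$ we have
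\begin{equation}\label{diff}
G(\bv)-G(\tilde\bv)=\int_0^1G_\bv(\bv^\vartheta)(\bv-\tilde\bv)\,d\vartheta,\qquad \bv^\vartheta=\vartheta\bv+(1-\vartheta)\tilde\bv.
\end{equation}
In the class described in (a), this gives $\|N_p(v)-N_p(\tilde v)\|_{Y_\eta}\le C\delta_1\|v-\tilde v\|_{X_\eta}$. So (a) follows from \eqref{linest}.

We claim that the Lipschitz constant of $N:\cX^s\to\cY^s$ on a ball about $0$ tends to zero with the radius. Apply $D^I$, $|I|\le s$, to \eqref{diff}. Each resulting term is the product of a derivative of $G_\bv$, one factor $D^{I_0}(\bv-\tilde\bv)$, and possibly some factors $D^{I_i}\bv^\vartheta$, where $\sum_{i\ge0}|I_i|\le s$. Estimate a factor of highest order in $L^2_\eta$. The others have order at most $s/2\le s-2$, and are controlled in $L^\infty$ since $H^2(\Omega)\subset L^\infty$. If a factor $D^{I_i}\bv^\vartheta$ occurs, it is small. If none occurs, then $G_\bv$ has been differentiated only in $(p,x_1)$, and is small because it vanishes at $\bv=0$. This proves the claim.

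Now put $\alpha=\delta\tilde\alpha$ with $|\tilde\alpha|<1$, so that $\|\alpha\|_{W^{s,\infty}(U)}\le C\delta$. Consider the map sending $v$ to the solution of \eqref{lin} with data $(N_p(v),\alpha,0)$. By Lemma \ref{l:reg} and the claim, it is a contraction of a ball of radius $C\delta$ in $\cX^s$, for every small $\delta$. The fixed point satisfies (b). Its continuous representative solves \eqref{nonlin} and, by weak compactness, is $O(\delta)$ in $H^s_\eta$, for every $q$ and $\tau$.

By (a), the solutions for different $\delta$ agree, so taking $\delta=2|\alpha|$ gives the bound in (c). Finally, $(E_p\alpha,(\lambda-\rmi\sigma)\alpha)$ solves \eqref{lin} with $f=0$ and $\beta=0$. By \eqref{linest}, it differs from $(v,c)$ by $O(|\alpha|^2)$.
\end{proof}

\section{Proof of the main result}

It remains to solve $c(\alpha,p)=0$. We follow the usual treatment of $O(2)\times S^1$ symmetry \cite{GSS}, in a form that needs only the finite smoothness at hand.

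\begin{lemma}\label{l:form}
There is a $C^{s-2,1}$ function $h(r_1,r_2,p)$, even in $r_1$ and in $r_2$, such that
\[
Tc_1=\alpha_1h(|\alpha_1|,|\alpha_2|,p),\qquad Tc_2=\alpha_2h(|\alpha_2|,|\alpha_1|,p).
\]
With Lipschitz coefficients $\varkappa,\Lambda,\Gamma$ and $r=(r_1,r_2)$, it has the expansion
\begin{equation}\label{h}
\begin{gathered}
h=\varkappa(p)\he+2\pi\rmi\mu+\Lambda(\bb)r_1^2+\Gamma(\bb)r_2^2+\mathcal E,\\
|\mathcal E|+|r||\nabla_r\mathcal E|\le C|r|^2(|r|+|\he|+|\mu|).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Translating $(\tau,x_2)$ by $(\tau_0,y_0)$ takes solutions of \eqref{nonlin} to solutions. It acts on both $\alpha$ and $c$ by
\begin{equation}\label{action}
\operatorname{diag}\big(e^{\rmi(\tau_0+k_*y_0)},\ e^{\rmi(\tau_0-k_*y_0)}\big).
\end{equation}
The reflection $S$ exchanges their components. By uniqueness, $(v,c)(\alpha,p)$ is equivariant under these actions.

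The two phases in \eqref{action} are independent. So $c_1$ is determined by its values at real $\alpha=(r_1,r_2)$, where it is odd in $r_1$ and even in $r_2$. Set
\[
h=Tc_1/r_1=T\int_0^1(\partial_{r_1}c_1)(\vartheta r_1,r_2,p)\,d\vartheta .
\]
Then $h(0,0,p)=T(\lambda-\rmi\sigma)=T\gamma+2\pi\rmi\mu$, and we define $\varkappa$ by $T\gamma=\varkappa\he$. Let $2\Lambda(\bb)$ and $2\Gamma(\bb)$ be the values of $\partial_{r_1}^2h$ and $\partial_{r_2}^2h$ at $r=0$, $\he=\mu=0$. Since $h$ is even and $C^{2,1}$, Taylor's formula gives \eqref{h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) If $c(\alpha,p)=0$, then $\hat u=\bar u^{\eps,\bb}+v(\alpha,p)$ is a $T$-periodic solution with label $\bb$. Conversely, let $\hat u$ be a nearby periodic solution. Its label $\bb$ is small, so $v=\hat u-\bar u^{\eps,\bb}$ is small in $L^\infty_\tau H^4_\eta$, and therefore in $L^\infty_\tau W^{1,\infty}$. The pair $(v,0)$ solves \eqref{nonlin} with $\alpha=\cP v$. By uniqueness, $v=v(\alpha,p)$ and $c(\alpha,p)=0$.

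We next pass from $\alpha$ to the amplitude $a=\Phi(\alpha,p)$ defined by \eqref{amp}. The operators $L_{\pm k_*}(\eps,\bb)$ have a fixed domain and are $C^{s-1}$ in the parameters, so the eigenprojections are $C^{s-1}$. By Proposition \ref{p:red}, $\Phi$ is $C^{s-1}$ and $\partial_\alpha\Phi(0,p)=\mathrm{Id}$. Translation of $x_2$ by $\pi/k_*$ shows that $\Phi$ is odd in $\alpha$. Hence $\Phi(\cdot,p)$ is a local diffeomorphism, with
\begin{equation}\label{aalpha}
a=\alpha+O(|\alpha|^3).
\end{equation}
Set $\cR(a,p)=Tc(\alpha,p)$. Then \eqref{red} follows from \eqref{h} and \eqref{aalpha}. The upper bound in \eqref{size} is Proposition \ref{p:red}(c). The lower bound holds at $t=0$ by \eqref{amp}, and at all times because time translation preserves $|\alpha|$.

(ii) By \eqref{action}, we may translate a solution so that $\alpha=(r_1,r_2)$ with $r_1,r_2\ge0$. If both are positive, then $h(r_1,r_2,p)=h(r_2,r_1,p)=0$. Subtracting and using \eqref{h}, we get
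\[
|\Lambda(\bb)-\Gamma(\bb)|\,|r_1^2-r_2^2|\le C(r_1+r_2+|\he|+|\mu|)\,|r_1^2-r_2^2|.
\]
Since $\Lambda(0)\ne\Gamma(0)$, this forces $r_1=r_2$. The nontrivial zeros are therefore exactly
\[
\alpha=(r,0)\text{ or }(0,r)\ \text{ with }h(r,0,p)=0,\qquad\text{and}\qquad \alpha=(r,r)\ \text{ with }h(r,r,p)=0,
\]
where now $r>0$ is a scalar.

Each case is one complex equation. Its partial derivatives in $\eps$ and $\mu$ at the origin are $\varkappa(0)$ and $2\pi\rmi$, which are independent over $\R$. The implicit function theorem gives a unique solution $(\eps,\mu)(r,\bb)$. It is $C^{s-2,1}$ and even in $r$, with $\he=\mu=0$ at $r=0$. Writing $\varkappa_\bb=\varkappa(\eps_*(\bb),0,\bb)$, we find from \eqref{h} that
\begin{equation}\label{branch}
\varkappa_\bb\he+2\pi\rmi\mu=-\Theta(\bb)r^2+O(r^3).
\end{equation}
As $\he$ is $C^{2,1}$, it follows that $\varkappa_\bb\partial_r\he=-2r\Re\Theta(\bb)+O(r^2)$. By \eqref{gen}, $\he$ is strictly monotone for small $r>0$. Thus each small $\he$ with $\varkappa(0)\he\Re\Theta(0)<0$ is attained exactly once, at
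\[
r=\big(-\varkappa_\bb\he/\Re\Theta(\bb)\big)^{1/2}+O(|\he|),
\]
and no other small $\he$ is attained. Together with \eqref{aalpha}, \eqref{size} and Proposition \ref{p:red}(b), this gives the stated amplitudes, bounds and smoothness.

{\bf Traveling waves.} The point $\alpha=(r,0)$ is fixed by \eqref{action} whenever $\tau_0=-k_*y_0$. By equivariance, $v$ is fixed by the same translations. So it depends only on $x_1$ and $x_2+\tau/k_*=x_2+2\pi t/(k_*T)$. Reflection gives the case $\alpha=(0,r)$.
\end{proof}

\begin{remark}\label{r:coef}
The branches \eqref{branch} exist without \eqref{gen}. Along them, at $\bb=0$, the quotient $-(\varkappa\eps+2\pi\rmi\mu)/|a_1|^2$ tends to $\Lambda(0)$ and to $\Lambda(0)+\Gamma(0)$, respectively. Hence any system of the form \eqref{cubic} plus higher-order terms that is satisfied by these solutions has the same cubic coefficients, once its linear part and $\varphi$ are normalized as here. Changing these normalizations multiplies $\Lambda$ and $\Gamma$ by a common nonzero real factor. So for $\ell=1$, condition \eqref{gen} is exactly the genericity hypothesis of \cite{PYZ}. For $\ell>1$, the coefficients depend also on how solutions are labeled. This enters \cite{PYZ} through the choice of a right inverse, and enters here through $\cB$. Theorem \ref{main} holds for every admissible $\cB$, including those with constant $H$, which label solutions by mass.
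\end{remark}

\begin{thebibliography}{BMZ}

\bibitem[BMZ]{BMZ} B. Barker, R. Monteiro and K. Zumbrun, \emph{Transverse bifurcation of viscous slow MHD shocks}, arXiv:1901.09153.

\bibitem[Co]{Co} W. A. Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[CR]{CR} M. G. Crandall and P. H. Rabinowitz, \emph{The Hopf bifurcation theorem in infinite dimensions}, Arch. Rational Mech. Anal. 67 (1977), 53--72.

\bibitem[Ga]{Ga} G. P. Galdi, \emph{On bifurcating time-periodic flow of a Navier--Stokes liquid past a cylinder}, arXiv:1506.02945.

\bibitem[GS]{GS} R. Goh and A. Scheel, \emph{Hopf bifurcation from fronts in the Cahn--Hilliard equation}, arXiv:1407.2638.

\bibitem[GSS]{GSS} M. Golubitsky, I. Stewart and D. G. Schaeffer, \emph{Singularities and groups in bifurcation theory, Vol. II}, Appl. Math. Sci. 69, Springer, 1988.

\bibitem[Go]{Go} J. Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Rational Mech. Anal. 95 (1986), 325--344.

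\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1995.

\bibitem[KR]{KR} I. Kmit and L. Recke, \emph{Periodic solutions to dissipative hyperbolic systems. II: Hopf bifurcation for semilinear problems}, arXiv:1302.1414.

\bibitem[MZ]{MZ} C. Mascia and K. Zumbrun, \emph{Pointwise Green function bounds for shock profiles of systems with real viscosity}, Arch. Ration. Mech. Anal. 169 (2003), 177--263.

\bibitem[Mo]{Mo} R. Monteiro, \emph{Transverse steady bifurcation of viscous shock solutions of a hyperbolic-parabolic model in a strip}, arXiv:1312.5762.

\bibitem[OST]{OST} S. S. \"Ozer, T. \c{S}eng\"ul and B. Tiryakioglu, \emph{Wave selection at an $O(2)$-Hopf bifurcation in conservative two-component PDE systems}, arXiv:2608.24376.

\bibitem[PYZ]{PYZ} A. Pogan, J. Yao and K. Zumbrun, \emph{$O(2)$ Hopf bifurcation of viscous shock waves in a channel}, arXiv:1401.2197.

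\bibitem[SS]{SS} B. Sandstede and A. Scheel, \emph{Hopf bifurcation from viscous shock waves}, SIAM J. Math. Anal. 39 (2008), 2033--2052.

\bibitem[SK]{SK} Y. Shizuta and S. Kawashima, \emph{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. 14 (1985), 249--275.

\bibitem[TZ1]{TZ1} B. Texier and K. Zumbrun, \emph{Galloping instability of viscous shock waves}, arXiv:math/0609331.

\bibitem[TZ2]{TZ2} B. Texier and K. Zumbrun, \emph{Hopf bifurcation of viscous shock waves in compressible gas dynamics and MHD}, Arch. Ration. Mech. Anal. 190 (2008), 107--140.

\bibitem[Y]{Y} J. Yao, \emph{$O(2)$-Hopf bifurcation for a model of cellular shock instability}, Physica D 269 (2014), 63--75.

\bibitem[Z]{Z} K. Zumbrun, \emph{Planar stability criteria for viscous shock waves of systems with real viscosity}, arXiv:math/0401054.

\end{thebibliography}
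\end{document}
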